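\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}

\begin{document}
\title{Optimal synchronisable codes\\ with polynomial delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary length $n$ code has \emph{synchronisation delay} at most $s$ if any $s$ consecutive symbols of a stream of codewords determine where the codewords begin. A code of finite delay has no more codewords than there are primitive necklaces of length~$n$. Non-overlapping codes miss this bound by a constant factor. For odd $n$, Eastman showed in 1965 that the bound is met by a comma-free code, and so with delay less than $2n$. For even $n$ the classical codes that meet the bound have delay exponential in~$n$.

We construct, for every even length and every alphabet, a code that meets the bound exactly and has delay at most $qn^2/2$. The code consists of the words in which a Lyndon subword of length greater than $n/2$ is first completed at the final symbol. Discarding a proportion $O(q^{-t})$ of the codewords reduces the delay to $(qt+2)n$.

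We also show that, in contrast to the odd case, the delay has to depend on the alphabet. When $n$ is even and the delay is bounded, a positive proportion of the necklaces must be lost as $q\rightarrow\infty$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $F=\{0,1,\ldots,q-1\}$ and let $C\subseteq F^n$ be a code, where $q\geq 2$ and $n\geq 2$. A \emph{message} is a concatenation of codewords. A \emph{subword} always consists of consecutive symbols, and positions are numbered from~$0$. The \emph{phase} of an occurrence of a subword in a message is its starting position modulo~$n$. We call a word \emph{ambiguous} if it occurs with two different phases, in the same message or in different messages. The \emph{(synchronisation) delay} of $C$ is the least integer $s$ such that no word of length $s$ is ambiguous, and $C$ is \emph{synchronisable} if such an integer exists. So a receiver who joins a transmission at an unknown point can locate the codeword boundaries after reading $s$ symbols. For example, the ternary code $\{01,02,12\}$ has delay~$2$, whereas the binary code $\{01,10\}$ is not synchronisable.

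A word is \emph{primitive} if it is not a power of a shorter word, and a \emph{primitive necklace} is the set of rotations of a primitive word. There are
\[
M(n,q)=\frac1n\sum_{d\mid n}\mu(d)q^{n/d}\sim\frac{q^n}{n}
\]
primitive necklaces of length $n$. The largest synchronisable codes have exactly $M(n,q)$ codewords, as was shown by Eastman and Even~\cite{EastmanEven} and by Golomb and Gordon~\cite{GolombGordon}. We say that a synchronisable code of this cardinality is \emph{optimal}, and we write $D(n,q)$ for the smallest delay of an optimal code. This paper asks whether a code can be optimal and still synchronise quickly.

Two well known classes of codes have delay less than $2n$. A code is \emph{non-overlapping} if no non-empty proper prefix of a codeword is a suffix of a codeword. Levenshtein~\cite{Levenshtein70} showed that such a code has at most $(1-1/n)^{n-1}q^n/n$ codewords, and Blackburn~\cite{Blackburn15} constructed codes within a constant factor of this bound for all parameters. Very recently, Blackburn~\cite{Blackburn26} found the best constant in the upper bound for fixed $q$, and Chee~\cite{Chee26} determined the largest cardinality for fixed $n$ and large~$q$. By Levenshtein's bound, long non-overlapping codes fall short of $M(n,q)$ by a factor of at least $e-o(1)$.

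More generally, a code is \emph{comma-free} if no codeword occurs in a message with non-zero phase. Golomb, Gordon and Welch~\cite{GolombGordonWelch} conjectured that optimal comma-free codes exist whenever $n$ is odd. This was proved by Eastman~\cite{Eastman}, and again by Scholtz~\cite{Scholtz69}. So $D(n,q)<2n$ for odd~$n$.

Even lengths behave differently. There is no optimal comma-free code of even length $n$ when $q>3^{n/2}$~\cite{GolombGordonWelch}. This threshold was lowered by Jiggs~\cite{Jiggs}, and then to $n^{O(\log n)}$ by Tang, Golomb and Graham~\cite{TangGolombGraham}. For a fixed alphabet, it does not seem to be known whether optimal comma-free codes of large even length exist. The standard optimal codes that are available for all lengths come from Lyndon words and from Hall sets ordered by length. For even $n$ their delay is at least $(1-o(1))q^{n/2}$, as we explain in Section~\ref{sec:constructions}, and we have found no subexponential upper bound on $D(n,q)$ for even $n$ in the literature. See~\cite{BerstelPerrinReutenauer,Levenshtein04,Scholtz66,ScholtzWelch} for more on synchronisable codes.

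The main aim of this paper is to prove that
\[
D(n,q)\leq \tfrac12qn^2
\]
for all even $n$ and all $q$. Together with Eastman's theorem, this shows that for every choice of parameters there is a code of the largest possible cardinality that recovers synchronisation within $O(qn)$ codewords. The code is simple to describe. As in Blackburn's construction~\cite{Blackburn15}, there is a set $S$ of markers, and a codeword has a marker at one end and avoids markers elsewhere. The difference is that our markers are long: $S$ is the set of all Lyndon words of length greater than $n/2$. We do not determine the order of growth of $D(n,q)$ precisely; for fixed $q$ it is left between linear and quadratic in~$n$.

A second aim is to show that the alphabet size cannot be removed from our bound, even if we only ask for codes that are asymptotically optimal as $q\rightarrow\infty$.

The paper is organised as follows. In Section~\ref{sec:bounds} we recall the bound on the cardinality of a synchronisable code, and give lower bounds on the delay. In Section~\ref{sec:constructions} we describe the classical construction and the new one. Section~\ref{sec:delay} proves the main theorem, and gives a trade-off between cardinality and delay. Finally, in Section~\ref{sec:large_alphabets}, we consider codes of fixed even length over large alphabets.

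\section{Bounds on cardinality and delay}
\label{sec:bounds}

The following bound is classical~\cite{EastmanEven,GolombGordon,GolombGordonWelch}. We give the short proof, as we need to know when equality holds.

\begin{theorem}
\label{thm:necklace}
The codewords of a synchronisable code $C\subseteq F^n$ are primitive, and lie in distinct necklaces. So $|C|\leq M(n,q)$, with equality if and only if $C$ meets every primitive necklace of length $n$.
\end{theorem}
\begin{proof}
If the first statement fails, there are non-empty words $x$ and $y$ such that $xy$ and $yx$ are (possibly equal) codewords. For every $k$, the message $(yx)^k$ occurs in the message $(xy)^{k+1}$ with phase $|x|$. So there are arbitrarily long ambiguous words.
\end{proof}

For the rest of the paper, $n=2m$ is even. For a code $C\subseteq F^n$, let $\Gamma(C)$ be the directed graph with vertex set $F^m$ that has an arc from $x$ to $y$ whenever $xy\in C$.

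\begin{lemma}
\label{lem:walk}
Suppose that $C$ has delay $s$. Then a longest directed walk in $\Gamma(C)$ has $r$ vertices, for some $r<s/m+2$. Moreover, there is a function $h\colon F^m\rightarrow\{1,2,\ldots,r\}$ such that $h(x)<h(y)$ whenever $xy\in C$.
\end{lemma}
\begin{proof}
Let $x_1,x_2,\ldots,x_k$ be a directed walk, where $k\geq3$. The word $x_2x_3\cdots x_{k-1}$ occurs with phase $m$ in the message $(x_1x_2)(x_3x_4)\cdots$, and with phase $0$ in the message $(x_2x_3)(x_4x_5)\cdots$. Prefixes of ambiguous words are ambiguous, so $(k-2)m<s$. This proves the first statement. For the second, let $h(x)$ be the number of vertices in a longest directed walk that ends at~$x$.
\end{proof}

The next theorem shows that $D(n,q)$ grows at least polynomially in each of $n$ and $q$. The second inequality comes from the argument that Golomb, Gordon and Welch~\cite{GolombGordonWelch} used for comma-free codes.

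\begin{theorem}
\label{thm:lower}
Let $n=2m$. Then $D(n,q)\geq n-1$ and $D(n,q)>m(q^{1/m}-2)$.
\end{theorem}
\begin{proof}
Let $C$ be an optimal code. Then $C$ contains a rotation $w$ of $0^{n-1}1$. The message $ww$ contains $0^{n-1}$, and so $0^{n-2}$ is ambiguous. This gives the first inequality.

Let $r$ and $h$ be as in Lemma~\ref{lem:walk}, and let $a,b\in F$ be distinct. The word $a0^{m-1}b0^{m-1}$ is primitive, since some symbol occurs in it exactly once. So one of its rotations is a codeword. The two halves of this rotation are $0^ia0^{m-1-i}$ and $0^ib0^{m-1-i}$ in some order, where $0\leq i<m$, and $h$ takes different values on them. Hence the map
\[
a\mapsto \bigl(h(0^ia0^{m-1-i})\bigr)_{0\leq i<m}
\]
is injective. So $r^m\geq q$, and the second inequality follows from Lemma~\ref{lem:walk}.
\end{proof}

\section{Constructions of optimal codes}
\label{sec:constructions}

We order words lexicographically, a proper prefix of a word being smaller than the word itself. A \emph{Lyndon word} is a primitive word that is the smallest of its rotations. Equivalently, it is a non-empty word that is smaller than all of its non-empty proper suffixes; see~\cite[Chapter~5]{Lothaire}. The following is the standard example of an optimal code~\cite{BerstelPerrinReutenauer,GolombGordon}.

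\begin{construction}
\label{con:Lyndon}
Let $C$ be the set of all Lyndon words in $F^n$.
\end{construction}

If $x$ and $y$ are Lyndon words with $x<y$, then $xy$ is a Lyndon word~\cite[Chapter~5]{Lothaire}. So the Lyndon words of length $m$, listed in increasing order, form a directed walk in $\Gamma(C)$. By Lemma~\ref{lem:walk}, the delay of Construction~\ref{con:Lyndon} exceeds
\[
m(M(m,q)-2)\sim q^{n/2}.
\]
The words of length $n$ in a Hall set ordered by length suffer from the same problem, since the Hall words of length $m$ form a directed walk in just the same way.

We say that a Lyndon word is \emph{long} if its length is greater than $m$. The new construction rotates each word of Construction~\ref{con:Lyndon}.

\begin{construction}
\label{con:new}
For each Lyndon word $\lambda\in F^n$, write $\lambda=pp'$ where $p$ is the shortest prefix of $\lambda$ that is a long Lyndon word. Let $C$ be the set of all the words $p'p$ obtained in this way.
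\end{construction}

The prefix $p$ exists because $\lambda$ itself is long; the word $p'$ may be empty. We call $p$ the \emph{marker} of the codeword $p'p$. The code contains exactly one word from each primitive necklace, and so $|C|=M(n,q)$. For example, when $q=2$ and $n=6$ we obtain the following code, in which the markers are underlined:
\begin{align*}
C=\{&\underline{000001},\,1\underline{00001},\,01\underline{0001},\,11\underline{0001},\,1\underline{00101},\\
&01\underline{0011},\,11\underline{0011},\,1\underline{01011},\,11\underline{0111}\}.
\end{align*}

The construction was suggested by the elimination method behind Hall sets and the codes of Scholtz~\cite{Scholtz69}, with words eliminated in lexicographic order and long words never eliminated. Champarnaud, Hansel and Perrin~\cite{ChamparnaudHanselPerrin} also rotate each Lyndon word at a point determined by its prefixes, using a different rule, in order to construct unavoidable sets.

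We need the following facts, which go back to Duval~\cite{Duval}. We include a proof to keep the paper self-contained. We write $u^\infty$ for the infinite word $uuu\cdots$, and we refer to the blocks $u$ in this expression as the \emph{copies} of~$u$.

\begin{lemma}
\label{lem:Duval}
\mbox{}
\begin{enumerate}
\item[(i)] If $u$ is a Lyndon word, then every occurrence of a Lyndon word in $u^\infty$ lies within a single copy of $u$.
\item[(ii)] If $u$ is a Lyndon word, $zb$ is a prefix of $u^\infty$, and $a,b\in F$ satisfy $a>b$, then $za$ is a Lyndon word.
\item[(iii)] If $z$ is a non-empty prefix of a Lyndon word, then $z$ is a prefix of $u^\infty$ for some Lyndon prefix $u$ of $z$. If moreover $za$ is a Lyndon word, where $a\in F$, then the symbol $b$ that follows $z$ in $u^\infty$ satisfies $a>b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a Lyndon word. Every subword of $u^\infty$ is a prefix of $v^\infty$ for some rotation $v$ of $u$, and $v\geq u$. So
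\begin{equation}
\label{eqn:minimal}
\text{no subword of $u^\infty$ is smaller than the prefix of the same length.}
\end{equation}

For (i), suppose that $xy$ occurs in $u^\infty$, where $x$ and $y$ are non-empty and $y$ begins at the start of a copy of $u$. Then $y$ is a prefix of $u^\infty$. By~\eqref{eqn:minimal}, the first $|y|$ symbols of $xy$ form a word that is at least $y$. Hence $xy>y$, and $xy$ is not a Lyndon word.

For (ii), let $z'a$ be a non-empty proper suffix of $za$, and let $f$ be the prefix of $z$ of length $|z'|+1$. By~\eqref{eqn:minimal} we have $z'a>z'b\geq f$, and so $z'a>za$.

For (iii), we use induction on $|z|$, taking $u=z$ when $|z|=1$. Suppose that $z$ is a prefix of $u^\infty$, where $u$ is a Lyndon prefix of $z$, and let $b$ be the next symbol of $u^\infty$. Write $z=uz'$, and note that $z'b$ is a prefix of~$z$. Let $za$ be a prefix of a Lyndon word $\lambda$. If $a<b$, the suffix of $\lambda$ that starts at position $|u|$ begins with $z'a$, and so is smaller than $\lambda$. This is impossible. If $a=b$, then $za$ is again a prefix of $u^\infty$; in this case $za$ is not a Lyndon word, since its proper suffix $z'a$ is also a prefix. If $a>b$, then $za$ is a Lyndon word by~(ii), and we may replace $u$ by $za$. Both statements in (iii) follow.
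\end{proof}

Let $p'p$ be a codeword in Construction~\ref{con:new}, with marker $p$. Since $|p|>m\geq1$, Lemma~\ref{lem:Duval}(iii) shows that
\begin{equation}
\label{eqn:marker}
p=za,\quad\text{where $zb$ is a prefix of $u^\infty$ and $a>b$,}
\end{equation}
for some $a,b\in F$ and some Lyndon prefix $u$ of $z$. The minimality of $p$ implies that $|u|\leq m$. In particular, no codeword ends with the symbol~$0$.

We can now describe the code in the way promised in the introduction.

\begin{lemma}
\label{lem:description}
A word $w\in F^n$ is a codeword in Construction~\ref{con:new} if and only if $w$ contains a long Lyndon subword but no proper prefix of $w$ does.
\end{lemma}
\begin{proof}
Let $w=p'p=p'za$ be a codeword, coming from the Lyndon word $\lambda=pp'$. Then $w$ is a subword of $\lambda^\infty$, with $p$ beginning at the start of a copy of $\lambda$. By Lemma~\ref{lem:Duval}(i), a Lyndon subword of $p'z$ lies within $p'$ or within $z$. In the first case its length is less than $m$. In the second case its length is at most $|u|\leq m$, by~\eqref{eqn:marker} and Lemma~\ref{lem:Duval}(i) again. So $w$ has the stated property.

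Conversely, suppose that $w$ has the property, so $w$ has a long Lyndon suffix $f$. Now $w$ is a rotation of a power of some Lyndon word $\lambda$, and $|\lambda|\geq|f|>m$ by Lemma~\ref{lem:Duval}(i). Hence $|\lambda|=n$. Write $w=p'p$, where $\lambda=pp'$ and $p$ is non-empty. By Lemma~\ref{lem:Duval}(i), $f$ is a suffix of $p$. By Lemma~\ref{lem:Duval}(iii), $p$ is a prefix of $v^\infty$ for some Lyndon prefix $v$ of $p$, and so $|v|\geq|f|>m$. But no proper prefix of $p$ is a long Lyndon word. So $p=v$, and $p$ is the shortest long Lyndon prefix of $\lambda$.
\end{proof}

Duval's algorithm~\cite{Duval} converts between a Lyndon word and the corresponding codeword in linear time. Lyndon words can be ranked and unranked in polynomial time~\cite{Kociumaka}, and so the code has polynomial-time encoding and decoding.

\section{The delay of the new construction}
\label{sec:delay}

Throughout this section, $C$ is the code in Construction~\ref{con:new}. For a non-empty word $x$, let $\rho(x)$ be the longest suffix of $x$ that is a Lyndon word, and let $\kappa(x)=|\rho(x)|$.

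An ambiguous word is cut into pieces by its two sets of codeword boundaries. In Construction~\ref{con:Lyndon} these pieces increase lexicographically, and this can go on for an exponentially long time. In Construction~\ref{con:new}, equation~\eqref{eqn:marker} shows that a codeword ends at exactly the symbol where a lexicographic comparison is decided. We will see that, as a result, it is enough to keep track of one length and one symbol for each piece. (Replacing a comparison by the position and value of the first difference is also the idea behind the deterministic coin tossing of Cole and Vishkin~\cite{ColeVishkin}.) The following lemma is the key step.

\begin{lemma}
\label{lem:key}
Let $xy\in C$, where $x$ and $y$ are non-empty, and let $p$ be the marker of $xy$.
\begin{enumerate}
\item[(i)] Either $p$ is a suffix of $y$, or $\rho(x)y$ is a suffix of $p$.
\item[(ii)] We have $\kappa(y)\geq\kappa(x)+|y|-m$.
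\item[(iii)] If equality holds in (ii), there is a word $u$ such that $\rho(x)$ is a prefix of $u$, and $\rho(y)$ is obtained from a prefix of $u$ by increasing its last symbol.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $p$ is a suffix of $y$. Then
\[
\kappa(y)\geq|p|>m=|x|+|y|-m\geq\kappa(x)+|y|-m.
\]
So the inequality in (ii) is strict, and there is nothing more to prove.

We may therefore assume that $p$ begins within $x$. Write $xy=p'p$ and $\lambda=pp'$. The codeword is a subword of $\lambda^\infty$, with $p$ beginning at the start of a copy of $\lambda$. The suffix $\rho(x)$ of $x$ ends within $p$, and so lies within $p$ by Lemma~\ref{lem:Duval}(i). This proves~(i).

Write $p=za$ as in~\eqref{eqn:marker}, and number positions from the start of $p$. Let $\rho(x)$ occupy the positions $i,i+1,\ldots,j-1$. Then $y$ begins at position $j$, and
\begin{equation}
\label{eqn:length}
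|p|-i=\kappa(x)+|y|.
\end{equation}
As $y$ is non-empty, $\rho(x)$ lies within the prefix $z$ of $u^\infty$. By Lemma~\ref{lem:Duval}(i), it lies within one copy of $u$. Let the next copy of $u$ in $u^\infty$ begin at position $\ell$. Then
\begin{equation}
\label{eqn:ell}
j\leq \ell\leq i+|u|\leq i+m.
\end{equation}

If $\ell\geq|p|$, then $\kappa(x)+|y|-m\leq0$ by~\eqref{eqn:length} and~\eqref{eqn:ell}, and again the inequality in (ii) is strict. So suppose that $\ell\leq|z|$. Let $z'a$ be the suffix of $p$ that starts at position $\ell$; here $z'$ may be empty. Since $\ell$ is a multiple of $|u|$, the word $z'b$ is a prefix of $u^\infty$. So $z'a$ is a Lyndon word, by Lemma~\ref{lem:Duval}(ii). It is a suffix of $y$, because $\ell\geq j$. Hence
\[
\kappa(y)\geq|p|-\ell\geq|p|-i-m=\kappa(x)+|y|-m,
\]
which proves (ii).

If equality holds, then $\rho(y)=z'a$ and $\ell=i+m$. By~\eqref{eqn:ell}, this forces $|u|=m$. Now $\ell$ is a positive multiple of $m$ and $\ell\leq|z|<2m$, so $\ell=m$ and $i=0$. Thus $\rho(x)$ is a prefix of $u$. Also $|z'b|=|p|-m\leq m$, so $z'b$ is a prefix of $u$. Since $a>b$, we have proved~(iii).
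\end{proof}

\begin{lemma}
\label{lem:increase}
Suppose that $xy\in C$ and $yx'\in C$, where $1\leq|x|\leq m$. Then $\kappa(x')\geq\kappa(x)$. If $\kappa(x')=\kappa(x)$, the last symbol of $x'$ is greater than the last symbol of~$x$.
\end{lemma}
\begin{proof}
We have $|y|+|x'|=2m$. So two applications of Lemma~\ref{lem:key}(ii) give
\[
\kappa(x')\geq\kappa(y)+|x'|-m\geq\kappa(x)+|y|+|x'|-2m=\kappa(x).
\]
Suppose that $\kappa(x')=\kappa(x)=k$. Then equality holds in both applications. In particular $\kappa(y)=k+|y|-m\geq k$, so $\rho(y)$ has a $k$th symbol, $c$ say. Applying Lemma~\ref{lem:key}(iii) to $xy$, we see that $c$ is at least the $k$th symbol of $\rho(x)$, which is the last symbol of $x$. Applying Lemma~\ref{lem:key}(iii) to $yx'$, we see that the last symbol of $\rho(x')$, which is its $k$th symbol, is greater than~$c$.
\end{proof}

We are now ready to prove the main theorem.

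\begin{theorem}
\label{thm:main}
Let $n$ and $q$ be integers with $n\geq2$ even and $q\geq2$. The code in Construction~\ref{con:new} has $M(n,q)$ codewords and has delay at most $qn^2/2$. In particular,
\[
D(n,q)\leq\tfrac12qn^2.
\]
\end{theorem}
\begin{proof}
We have already seen that $|C|=M(n,q)$. Let $v$ be an ambiguous word. Two occurrences of $v$ with different phases give two sets of codeword boundaries in $v$, which lie in different residue classes modulo $n$. Colour one set red and the other blue, in such a way that the distance $d$ from a red boundary to the next blue boundary satisfies $1\leq d\leq m$.

Let $x_1,x_2,\ldots,x_k$ be the subwords of $v$, in order, that run from a red boundary to the next blue boundary. For $1\leq i<k$, let $y_i$ be the subword between $x_i$ and $x_{i+1}$. Then $x_iy_i$ lies between consecutive red boundaries and $y_ix_{i+1}$ lies between consecutive blue boundaries, so both are codewords.

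Let $a_i$ be the last symbol of $x_i$. Since $x_i$ ends at a blue boundary, $a_i$ is the last symbol of a codeword, and so $a_i\neq0$. By Lemma~\ref{lem:increase}, the pairs
\[
(\kappa(x_i),a_i)\in\{1,2,\ldots,m\}\times\{1,2,\ldots,q-1\}
\]
are strictly increasing in the lexicographic order. Hence $k\leq(q-1)m$.

The first red boundary is preceded by at most $n-1$ symbols of $v$. Since there is no subword $x_{k+1}$, we find that
\begin{equation}
\label{eqn:v}
|v|<(k+1)n+m-1.
\end{equation}
Now $n+m-1\leq mn$, and so $|v|<(q-1)mn+mn=qn^2/2$, as required.
\end{proof}

The exponent of $n$ in Theorem~\ref{thm:main} is correct for this code. To see this, let $x_k=01^{m-k-3}001^k$ for $1\leq k\leq m-4$. When $k<m-4$, the word $x_kx_{k+1}$ has just two cyclic occurrences of $00$, and its Lyndon rotation begins with $u001^k1$, where $u=001^k01^{m-k-4}$ is a Lyndon word of length $m-1$. Since $u001^k0$ is a prefix of $u^\infty$, Lemma~\ref{lem:Duval} shows that the marker is $u001^k1$, and so $x_kx_{k+1}\in C$. By Lemma~\ref{lem:walk}, the delay of $C$ exceeds $m(m-6)$.

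However, long delays are caused by very few codewords, as the next theorem shows.

\begin{theorem}
\label{thm:tradeoff}
Let $n=2m$, and let $t$ be an integer with $1\leq t\leq m$. There is a $q$-ary code of length $n$ with delay at most $(qt+2)n$ and with at least
\[
M(n,q)-\frac{8q^{n-t}}{n}
\]
codewords.
\end{theorem}
\begin{proof}
Let $C_t$ be the set of codewords in $C$ whose marker has length at most $m+t$. Let $v$ be ambiguous for $C_t$, and define $x_i$, $y_i$ and $k$ as in the proof of Theorem~\ref{thm:main}. For $i<k$ the word $y_i$ is a proper prefix of a codeword, so by Lemma~\ref{lem:description} it does not contain the marker of $x_iy_i$. Lemma~\ref{lem:key}(i) now shows that $\kappa(x_i)+|y_i|\leq m+t$. Since $|y_i|\geq m$, we have $\kappa(x_i)\leq t$ for $i<k$. The pairs $(\kappa(x_i),a_i)$ are distinct, and so $k-1\leq(q-1)t$. By~\eqref{eqn:v},
\[
|v|<((q-1)t+2)n+m-1\leq(qt+2)n.
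\]

It remains to count the codewords we have discarded. If the Lyndon word $\lambda$ gives a marker of length greater than $m+t$, then by~\eqref{eqn:marker} the first $m+t$ symbols of $\lambda$ are determined by a Lyndon word $u$ of length at most $m$. There are at most $q^j/j$ Lyndon words of length $j$, and $m/(m-i)\leq i+1$ for $0\leq i<m$. So the number of choices for $u$ is at most
\[
\sum_{i=0}^{m-1}\frac{q^{m-i}}{m-i}\leq\frac{q^m}{m}\sum_{i\geq0}\frac{i+1}{2^i}=\frac{4q^m}{m}.
\]
There are at most $q^{m-t}$ choices for the rest of $\lambda$, and so $|C\setminus C_t|\leq 8q^{n-t}/n$.
\end{proof}

For example, when $q$ and $c$ are fixed there is a code of delay $O(n\log n)$ that meets all but a proportion $n^{-c}$ of the primitive necklaces.

Theorems~\ref{thm:lower} and~\ref{thm:main} leave the following question open. A negative answer for some $q$ would show that optimal $q$-ary comma-free codes fail to exist for infinitely many even lengths.

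\begin{question}
Let $q$ be fixed. Is $D(n,q)=O(n)$ as $n\rightarrow\infty$ through even values?
\end{question}

\section{Codes over large alphabets}
\label{sec:large_alphabets}

In this section the even length $n$ is fixed and $q$ is large. By Theorem~\ref{thm:lower}, a code of bounded delay must miss some primitive necklace. The necklaces used in that proof are very special, so one might hope that bounded delay is still possible for codes of cardinality $(1-o(1))q^n/n$. The following theorem rules this out.

\begin{theorem}
\label{thm:large_q}
Let $n=2m$, let $C\subseteq F^n$ be synchronisable, and suppose that every directed walk in $\Gamma(C)$ has at most $r$ vertices. Then
\[
|C|\leq\Bigl(1-r^{-m(2^m-1)}\Bigr)\frac{q^n}{n}.
\]
We may take $r=\lceil s/m\rceil+1$ when $C$ has delay at most $s$, and $r=3$ when $C$ is comma-free.
\end{theorem}
\begin{proof}
For $u,v\in F^k$, let $B(u,v)$ be the set of words in $F^k$ that agree with $u$ or with $v$ in each position. We use the following standard inequality (compare Erd\H{o}s~\cite{Erdos}). If $X\subseteq F^k$ has density $\delta$, and $u,v\in F^k$ are chosen uniformly and independently, then
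\begin{equation}
\label{eqn:box}
\Pr\bigl(B(u,v)\subseteq X\bigr)\geq\delta^{2^k}.
\end{equation}
This is clear when $k=1$. When $k>1$, condition on the last symbols $a$ and $b$ of $u$ and $v$, and let $X_{a,b}=\{y\in F^{k-1}:ya\in X\text{ and }yb\in X\}$. The mean density of $X_{a,b}$ is at least $\delta^2$, by the Cauchy--Schwarz inequality, and so~\eqref{eqn:box} follows by induction and convexity.

Let $h$ be as in Lemma~\ref{lem:walk}. Give each $x\in F^m$ the colour
\[
\bigl(h(x^{(0)}),h(x^{(1)}),\ldots,h(x^{(m-1)})\bigr),
\]
where $x^{(i)}$ is obtained by moving the first $i$ symbols of $x$ to the end. There are at most $r^m$ colours. Call a word $uv$ with $u,v\in F^m$ \emph{bad} if all the words in $B(u,v)$ have the same colour. Summing~\eqref{eqn:box} over the colour classes and using convexity, we see that the proportion of bad words in $F^n$ is at least
\[
r^m\bigl(r^{-m}\bigr)^{2^m}=r^{-m(2^m-1)}.
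\]

No rotation of a bad word $uv$ is a codeword. Indeed, the two halves of any rotation of $uv$ are $u''v'$ and $v''u'$ in some order, where $u=u'u''$, $v=v'v''$ and $|u'|=|v'|=i$ for some $i$ with $0\leq i<m$. These halves are $(v'u'')^{(i)}$ and $(u'v'')^{(i)}$. The words $v'u''$ and $u'v''$ both lie in $B(u,v)$, so $h$ takes the same value on the two halves, and the rotation is not in~$C$.

By Theorem~\ref{thm:necklace}, exactly $n|C|$ words in $F^n$ have a rotation in $C$. The bound follows.

The first value of $r$ in the final statement comes from Lemma~\ref{lem:walk}. For the second, note that a directed walk $x_1,x_2,x_3,x_4$ gives an occurrence of the codeword $x_2x_3$ with phase $m$ in the message $(x_1x_2)(x_3x_4)$.
\end{proof}

For comma-free codes of length $2$ the theorem gives $|C|\leq q^2/3$, and the largest such code is known to have $\lfloor q^2/3\rfloor$ codewords~\cite{GolombGordonWelch}. We do not expect the exponent of $r$ to be best possible for longer codes.

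\end{document}
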